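\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title[Quiver Grassmannians of arc representations]{Quiver Grassmannians of arc representations: cell decompositions and their obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
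Labardini-Fragoso asked for cell or CW decompositions of the quiver Grassmannians of arc representations, refining the count of perfect matchings that gives their Euler characteristics. We show that the answer is negative for CW decompositions, and also for cell decompositions stable under the natural torus. For cluster monomials on unpunctured surfaces we find the exact dividing line: torus-stable cell decompositions exist for all markings and triangulations if and only if the surface is a disc or an annulus. On any unpunctured surface, we construct such decompositions for the arcs that pass at most two corners of each triangle. We also prove that the irreducible components are always normal with rational singularities.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\tau$ be an ideal triangulation of a marked surface. In \cite{LF}, Labardini-Fragoso attached to each arc $i$ an explicit representation $M(\tau,i)$ of the quiver with potential of $\tau$. The Euler characteristics of the quiver Grassmannians $\Gr_\e(M(\tau,i))$ are the coefficients of the $F$-polynomial of the cluster variable $i$. Musiker, Schiffler and Williams \cite{MSW} obtained the same coefficients by counting perfect matchings. Problem 8.6 of \cite{LF} asks for a geometric reason behind this coincidence, namely a cell or CW decomposition of the Grassmannians.

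Suppose that the surface has no punctures. Then $M(\tau,i)$ has a basis given by the points where $i$ crosses $\tau$, and the perfect matchings correspond to the subrepresentations spanned by basis vectors \cite{CS}. A torus $T$ acts on the Grassmannians by rescaling the arrows, and it fixes these subrepresentations. The two standard sources of cells, Bia\l ynicki-Birula decompositions and intersections with Schubert cells, both give $T$-stable pieces. So the natural algebraic form of the problem asks for a partition into $T$-stable affine spaces, with one matching in each. The question also makes sense for \emph{multi-arcs}, that is, collections of compatible arcs with repetitions allowed. These correspond to cluster monomials.

Our first result determines the surfaces on which this can always be done.

\begin{thm}\label{thm:A}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary.
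\begin{enumerate}
\item Suppose that $\Sigma$ is a disc or an annulus. For every choice of marked points on $\partial\Sigma$, every triangulation $\tau$ and every multi-arc $\gamma$, each $\Gr_\e(M(\tau,\gamma))$ has a $T$-stable cell decomposition with exactly one perfect matching in each cell.
\item For every other $\Sigma$, one can choose marked points on $\partial\Sigma$, a triangulation $\tau$, a multi-arc $\gamma$ and a vector $\e$ so that $\Gr_\e(M(\tau,\gamma))$ has no $T$-stable cell decomposition.
\end{enumerate}
\end{thm}

The second result concerns single arcs. We call a triangle \emph{full} if the curves under consideration pass all three of its corners.

\begin{thm}\label{thm:B}
Consider arcs on unpunctured surfaces.
\begin{enumerate}
\item If no triangle of $\tau$ is full for $i$, then each $\Gr_\e(M(\tau,i))$ is smooth and has a $T$-stable cell decomposition with exactly one perfect matching in each cell. The same holds for multi-arcs.
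\item For some $\tau$, $i$ and $\e$, the variety $\Gr_\e(M(\tau,i))$ has no $T$-stable cell decomposition.
\item For some $\tau$, $i$ and $\e$, the variety $\Gr_\e(M(\tau,i))$ has no CW decomposition whose number of cells is the number of perfect matchings.
\end{enumerate}
\end{thm}

The positive statements rest on a description of the singularities, which has the following consequence.

\begin{thm}\label{thm:C}
For every multi-arc $\gamma$ on an unpunctured surface, all irreducible components of $\Gr_\e(M(\tau,\gamma))$ are normal and have rational singularities.
\end{thm}

The Euler characteristic of $\Sigma$ enters Theorem \ref{thm:A} as follows. Each arc of $\tau$ carries a family of $T$-stable projective lines in the Grassmannian. In a $T$-stable decomposition, each such line must be absorbed by the cell at one of its two ends, and these ends belong to the two triangles adjacent to the arc. Because cells are smooth, a full triangle can absorb, on average, only as many lines as one arc carries. This is a contradiction when there are more arcs than triangles.

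We do not settle every reading of Problem 8.6. Our arguments leave open whether the varieties in Theorem \ref{thm:B}(2) have decompositions into affine spaces that are not $T$-stable. The counterexamples carry over to punctured and closed surfaces (Remark \ref{rem:punctures}), but the existence theorems are proved only without punctures. The problems on arbitrary quivers that close \cite{LF} are not addressed here.

The paper is organized as follows. Section \ref{sec:background} fixes notation and states the results we quote. Section \ref{sec:local} shows that the Grassmannian of a multi-arc is locally modelled on a product of Grassmannians attached to single triangles, and deduces Theorem \ref{thm:C}. Section \ref{sec:existence} constructs the cells, and Section \ref{sec:obstructions} gives the counterexamples. Section \ref{sec:problems} lists some questions.

Some comments on earlier work are in order. Without punctures, arc representations are the string modules of \cite{ABCP}. Their Euler characteristics were computed with torus actions by Cerulli Irelli \cite{CI} and Haupt \cite{H}. For acyclic quivers, Caldero and Reineke \cite{CR} proved that Grassmannians of rigid representations are smooth. Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} constructed cell decompositions in Dynkin and affine type, which is the closest precedent for Theorem \ref{thm:A}(1). Their setting is hereditary, and so it excludes triangulations with interior triangles. Schubert decompositions for tree modules were studied by Lorscheid \cite{Lo}, and cells for nilpotent representations of cyclic quivers by P\"utz \cite{P}. The iteration of torus actions in Lemma \ref{lem:iterate} is an idea from \cite{H} and \cite{RW}. The relation between modules over gentle algebras and varieties of complexes is well known; see \cite{GLS}.

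\section{Background on arc representations and their Grassmannians}\label{sec:background}

\subsection{Arc representations}

We work over $\C$. Except in Remark \ref{rem:punctures}, all marked points lie on the boundary. A \emph{side} of a triangulation $\tau$ is an arc of $\tau$ or a boundary segment. Every triangle has three distinct sides, and every arc of $\tau$ lies in two distinct triangles.

The quiver $Q(\tau)$ has the arcs of $\tau$ as vertices. It has one arrow for each corner of a triangle formed by two arcs, directed clockwise inside the triangle. The Jacobian algebra is the path algebra modulo the products of two consecutive arrows of the same triangle \cite{ABCP,LF}.

A \emph{multi-arc} $\gamma$ is a finite list of pairwise compatible arcs not in $\tau$, with repetitions allowed. We draw them with disjoint interiors and with as few crossings with $\tau$ as possible. The arcs of $\tau$ divide $\gamma$ into segments. Each segment either joins two sides of a triangle, and we say that it \emph{passes} the corner between them, or joins a side to the opposite vertex.

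The representation $M=M(\tau,\gamma)$ is the direct sum of the arc representations of the members of $\gamma$. The space $M_k$ has a basis formed by the points where $\gamma$ crosses $k$. An arrow $a:k\to l$ sends a point of $k$ to a point of $l$ when a segment passing the corner $a$ joins them, and kills the other points of $k$. We set $M_k=0$ for a boundary segment $k$. Since the arcs of $\gamma$ are compatible,
\begin{equation}\label{eq:rigid}
\Ext^1(M,M)=0
\end{equation}
over the Jacobian algebra. This follows from \cite[Theorem 6.5]{LF} and the mutation invariance of the $E$-invariant \cite{DWZ}; see also \cite{BZ}.

\subsection{Tori and cells}

The quiver Grassmannian $\Gr_\e(M)$ is the projective variety of subrepresentations of $M$ with dimension vector $\e$. A \emph{coordinate subrepresentation} is one spanned by basis vectors. For arc representations these are in bijection with the perfect matchings of \cite{MSW}, by \cite{CS}, and the number of those with dimension vector $\e$ is $\chi(\Gr_\e(M))$, by \cite{H}.

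\begin{defi}
Let $T=T(M)$ be the group of invertible diagonal matrices $t$ such that, for every arrow $a$, one has $tM_at^{-1}=s_aM_a$ with $s_a\in\C^*$.
\end{defi}

The crossing points on one arc of $\gamma$ are linearly ordered along it. So an element of $T$ is obtained by choosing freely the scalars $s_a$ and one diagonal entry on each arc of $\gamma$. Hence $T$ is a torus. It acts on $\Gr_\e(M)$ and fixes the coordinate subrepresentations.

A \emph{cell decomposition} of a variety is a finite partition into locally closed subvarieties isomorphic to affine spaces. It is \emph{$T$-stable} if every cell is. We use two standard facts about torus actions.

\begin{thm}[\cite{BB}; see also \cite{JS}]\label{thm:BB}
Let $Z$ be a smooth, $\C^*$-stable, locally closed subvariety of a projective space with a linear $\C^*$-action. Suppose that $\lim_{t\to\infty}tz$ exists in $Z$ for all $z\in Z$. Then the fixed locus is smooth, and the points whose limit lies in a given component of it form a locally closed subvariety, which is an affine space bundle over that component. Over an affine base this bundle is isomorphic to a vector bundle.
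\end{thm}

Vector bundles on affine spaces are trivial. So the points whose limit lies in a given cell of the fixed locus form a cell.

\begin{thm}[{\cite[Chapter III]{Br}}]\label{thm:Smith}
The fixed locus of an algebraic torus acting on an affine space has the rational cohomology of a point. In particular it is non-empty and connected.
\end{thm}

\section{Reduction to a single triangle}\label{sec:local}

Fix $M=M(\tau,\gamma)$ and $\e$, and write $X=\Gr_\e(M)$. For a triangle $\triangle$, let $M_\triangle$ be the restriction of $M$ to the sides and arrows of $\triangle$. Let $X_\triangle$ be its quiver Grassmannian for the restriction of $\e$. Then $X$ is the subscheme of $\prod_\triangle X_\triangle$ on which the two subspaces chosen in each $M_k$ agree.

\subsection{The local Grassmannians}

Suppose that $\triangle$ is full. No arc of $\gamma$ can end inside $\triangle$, so $M_\triangle$ is an exact cyclic complex
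\[
M_1\xrightarrow{\ a_1\ }M_2\xrightarrow{\ a_2\ }M_3\xrightarrow{\ a_3\ }M_1 .
\]
Put $K_k^\triangle=\operatorname{im}a_{k-1}=\ker a_k$. A triple of subspaces $(U_k)$ belongs to $X_\triangle$ exactly when it has the prescribed dimensions and
\begin{equation}\label{eq:full}
a_k(U_k)\subseteq U_{k+1}\cap K_{k+1}^\triangle\qquad\text{for } k\in\mathbb Z/3 .
\end{equation}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $\triangle$ is not full, then $X_\triangle$ is smooth.
\item If $\triangle$ is full, then the locus in $X_\triangle$ where $\dim(U_k\cap K_k^\triangle)$ takes prescribed values on two of the three sides is smooth.
\item In both cases, the irreducible components of $X_\triangle$ are normal with rational singularities.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a corner that $\gamma$ does not pass. If arcs of $\gamma$ end inside $\triangle$, then they all end at the same corner, which is not passed, and we choose that one. Label the opposite side by $2$. Then $a_1$ is injective, $a_2$ is surjective, $a_2a_1=0$ and $a_3=0$. So $U_1$ and $U_3$ are arbitrary, and $U_2$ lies between the nested vector bundles $a_1(U_1)\subseteq a_2^{-1}(U_3)$. Hence $X_\triangle$ is empty or a Grassmann bundle over a product of Grassmannians.

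(2) We may assume that the two sides are $2$ and $3$. For $k=2,3$, put $B_k=U_k\cap K_k^\triangle$ and $A_k=a_k(U_k)$. When $\dim B_k$ is fixed, the map $U_k\mapsto(B_k,A_k)$ is an affine space bundle over a product of two Grassmannians. The condition $A_2\subseteq B_3$ defines a flag variety. Finally, $U_1$ lies between the nested vector bundles $A_3\subseteq a_1^{-1}(B_2)$. So the locus is smooth.

(3) By (1) we may assume that $\triangle$ is full. Let $\Lambda$ be the path algebra of the $3$-cycle modulo its paths of length two. The module $M_\triangle$ is a direct sum of uniserial modules of length two, so it is injective. Therefore the pairs $(N,f)$, with $N$ in the variety of $\Lambda$-modules of dimension vector $(e_1,e_2,e_3)$ and $f\in\Hom_\Lambda(N,M_\triangle)$, form a vector bundle over that variety. The open subset where $f$ is injective is a principal $\prod_k\operatorname{GL}_{e_k}$-bundle over $X_\triangle$. The components of the module varieties of an algebra with radical square zero are normal with rational singularities \cite{KL}. These properties pass up and down the two bundles.
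\end{proof}

\subsection{Transversality}

For each arc $k$ of $\tau$, call its two triangles $k^+$ and $k^-$.

\begin{lemma}\label{lem:delta}
The linear map
\[
\delta:\bigoplus_\triangle\End(M_\triangle)\longrightarrow\bigoplus_{k\in\tau}\End_\C(M_k),\qquad
\delta(\varphi)_k=\varphi_{k^+,k}-\varphi_{k^-,k},
\]
is surjective.
\end{lemma}

\begin{proof}
Let $(\xi_k)$ be given. Put $\xi_{\triangle,k}=\xi_k$ if $\triangle=k^+$, and $\xi_{\triangle,k}=0$ otherwise. Over $\C[\varepsilon]/(\varepsilon^2)$, let an arrow $a:k\to l$ of $\triangle$ act by
\[
M_a+\varepsilon(\xi_{\triangle,l}M_a-M_a\xi_{\triangle,k}).
\]
Within one triangle this is a change of basis. Each Jacobian relation involves only one triangle, so we have defined a self-extension of $M$. By \eqref{eq:rigid} it splits. Hence there are maps $\psi_k$ with
\[
\xi_{\triangle,l}M_a-M_a\xi_{\triangle,k}=\psi_lM_a-M_a\psi_k
\]
for all arrows $a$. Then $\varphi_\triangle=(\xi_{\triangle,k}-\psi_k)_k$ is an endomorphism of $M_\triangle$, and $\delta(\varphi)=\xi$.
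\end{proof}

The connected group $G=\prod_\triangle\Aut(M_\triangle)$ acts on $\prod_\triangle X_\triangle$.

\begin{prop}\label{prop:smoothmap}
The morphism
\[
q:G\times X\longrightarrow\prod_\triangle X_\triangle,\qquad (g,U)\longmapsto(g_\triangle U|_\triangle)_\triangle,
\]
is smooth. In particular, if $Z'\subseteq\prod_\triangle X_\triangle$ is smooth, locally closed and $G$-stable, then $Z=Z'\cap X$ is smooth.
\end{prop}

\begin{proof}
Let $D$ be the diagonal in $\prod_k\Gr(e_k,M_k)^2$. Identify $G\times X$ with the scheme of pairs $(g,V)\in G\times\prod_\triangle X_\triangle$ such that $g^{-1}V$ maps into $D$. Then $q$ is the second projection. By the Jacobian criterion, it suffices to show that, for each $V$, the map $g\mapsto g^{-1}V$ is transverse to $D$.

Suppose that $g^{-1}V=U\in X$. The normal space to $D$ at $U$ is $\bigoplus_k\Hom_\C(U_k,M_k/U_k)$. Up to sign, the map from the Lie algebra of $G$ to this space is $\delta$ followed by the surjections $\End_\C(M_k)\to\Hom_\C(U_k,M_k/U_k)$. It is surjective by Lemma \ref{lem:delta}.

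The last assertion follows because $q^{-1}(Z')=G\times Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:local}(3), each irreducible component of $\prod_\triangle X_\triangle$ is normal with rational singularities. So is its preimage under the smooth morphism $q$. Each irreducible component of $G\times X$ is a connected component of such a preimage, and it is the product of $G$ with an irreducible component of $X$.
\end{proof}

\section{Construction of cells}\label{sec:existence}

\subsection{First case: no triangle is full}

For the induction we need to change the quiver. Let $N$ be a representation of a finite quiver, equipped with a basis. Assume that each arrow sends basis vectors to basis vectors or to zero, and never sends two of them to the same basis vector. Join $u$ to $v$ by an edge whenever an arrow sends $u$ to $v$, and assume that the resulting graph is a disjoint union of paths. We then call $N$ a \emph{sum of strings}. The torus $T(N)$ is defined as before.

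\begin{lemma}\label{lem:iterate}
Let $N$ be a sum of strings. Let $Y$ be a union of connected components of quiver Grassmannians of $N$, and suppose that $Y$ is smooth. Then $Y$ has a $T(N)$-stable cell decomposition with exactly one coordinate subrepresentation in each cell.
\end{lemma}

\begin{proof}
We use induction on the number of pairs of distinct basis vectors at the same vertex. If there are none, then $Y$ is a finite set of coordinate subrepresentations.

Otherwise, we claim that $T=T(N)$ acts with different characters on the two members of some such pair. This is clear if two different strings share a vertex. If they do not, take a shortest piece of a string whose ends lie at the same vertex. Its image in the quiver is a closed walk without backtracking and without other repeated vertices. So it uses some arrow exactly once, and rescaling that arrow separates the two ends.

Split each vertex, and each arrow, according to the characters of $T$. This turns $N$ into a sum of strings $N'$ over a new quiver, with fewer pairs. The subrepresentations of $N'$ are the $T$-stable subrepresentations of $N$. Thus the fixed locus $Y^T$, which is smooth, is a union of connected components of quiver Grassmannians of $N'$. By induction it has a cell decomposition with one coordinate subrepresentation in each cell.

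Apply Theorem \ref{thm:BB} to a generic cocharacter of $T$. The preimages of the cells of $Y^T$ under the limit map are $T$-stable cells. All coordinate subrepresentations lie in $Y^T$, so each new cell contains exactly one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
By Lemma \ref{lem:local}(1) and Proposition \ref{prop:smoothmap}, the variety $X$ is smooth. Now apply Lemma \ref{lem:iterate}.
\end{proof}

\subsection{Second case: discs and annuli}

Here $X$ can be singular. We cut it into smooth pieces on which a torus larger than $T$ acts.

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
The dual graph of $\tau$ has the triangles as vertices and the arcs as edges. It is a tree if $\Sigma$ is a disc. It has exactly one cycle if $\Sigma$ is an annulus, and the edges of the cycle are the arcs joining the two boundary components.

Orient the dual graph so that at most one edge leaves each vertex. In the first case, point all edges towards a root. In the second case, orient the cycle cyclically and point all other edges towards it. Each full triangle has at least two incoming edges. Choose two of them and call them \emph{selected}. For a selected arc $k$, put $K_k=K_k^\triangle$, where $\triangle$ is the head of $k$.

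Partition $X$ into locally closed subsets according to the values of $\dim(U_k\cap K_k)$ on the selected arcs. Let $Z$ be one of these subsets. It is $T$-stable, and it is smooth by Lemma \ref{lem:local} and Proposition \ref{prop:smoothmap}. It suffices to decompose $Z$.

\smallskip
\emph{Step 1: selected arcs outside the cycle.} Such an arc $k$ cuts off, on the side of its tail, a triangulated polygon $P_k$. Each connected piece of $\gamma\cap P_k$ meets $k$ at most once. Consider the pieces that meet $k$ at a basis vector not in $K_k$. Let $\lambda_k(t)$ multiply by $t$ all basis vectors on these pieces, including those on $k$, and let it fix all other basis vectors.

Let $\triangle$ be the head of $k$. For every other triangle $\triangle'$, the map $\lambda_k(t)$ restricts to an automorphism of $M_{\triangle'}$. The conditions \eqref{eq:full} for $\triangle$ involve $U_k$ only through $U_k\cap K_k$ and the image of $U_k$ in $M_k/K_k$. Both are unchanged by $\lambda_k(t)$. Hence $\lambda_k$ acts on $Z$. It commutes with $T$ and with the other $\lambda_l$, since all these maps are diagonal.

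\smallskip
\emph{Step 2: the cycle.} Suppose that $\Sigma$ is an annulus. For a selected arc $k$ on the cycle, $K_k$ is spanned by the crossing points nearest to one endpoint of $k$. As we cross $k$ in the direction of the cycle, this endpoint is always on the same hand. So it always lies on the same boundary component. Number the crossing points $1,2,\ldots$ on every arc of the cycle, starting from that component.

The segments passing the corner between two consecutive arcs of the cycle meet both arcs in blocks of consecutive points, in the same order. So the corresponding arrow changes all numbers by the same amount. Moreover, an arc of $\gamma$ that leaves the cycle enters a tree and does not return. It follows that there is a cocharacter $\mu$ of $T$ whose weight on each numbered point is its number. If $\Sigma$ is a disc, put $\mu=0$.

\smallskip
\emph{Step 3: the cells.} The characters of $T$ on the basis of each $M_k$ are distinct. This is clear for points on different arcs of $\gamma$. Two crossings of $k$ by the same arc can occur only in the annulus. Between them the arc winds around the cycle in one direction, so rescaling a suitable arrow between two arcs of the cycle separates them.

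In additive notation, put
\[
\nu=\nu_0+n_0\mu+\sum_kn_k\lambda_k ,
\]
where $\nu_0$ is a generic cocharacter of $T$. We take $1\ll n_0\ll n_k$, and $n_k\ll n_l$ whenever $l$ lies inside $P_k$. Then $\nu$ has distinct weights on each $M_k$. On a selected arc $k$, its weights on $K_k$ are smaller than its other weights. Indeed, the dominant term acting on $M_k$ is $n_0\mu$ if $k$ is on the cycle, and $n_k\lambda_k$ if it is not.

Let $U\in Z$. The limit of $\nu(t)U$ as $t\to\infty$ lies in the projective variety $X$. By the ordering of the weights, passing to this limit does not change $\dim(U_k\cap K_k)$ for selected $k$. So the limit lies in $Z$. The fixed points of $\nu$ in $Z$ are the coordinate subrepresentations in $Z$. Theorem \ref{thm:BB} gives one cell for each of them. The cells are $T$-stable because $T$ commutes with $\nu$.
\end{proof}

\section{Obstructions}\label{sec:obstructions}

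\subsection{Fan representations}\label{subsec:fans}

Let $\tau^\circ$ be a triangulation of an unpunctured surface $\Sigma^\circ$. Let $Q^\circ$ be the quiver whose vertices are \emph{all} sides of $\tau^\circ$, including the boundary segments, and whose arrows are all corners.

A small semicircle around a marked point $p$ crosses a sequence of $\ell_p$ sides, beginning and ending with a boundary segment. The $\ell_p-1$ corners between them form a directed path in $Q^\circ$. Let $F_p$ be the uniserial representation along this path, with basis $v_1\mapsto v_2\mapsto\cdots\mapsto v_{\ell_p}$. Given positive integers $w_p$, put
\[
M^\circ=\bigoplus_pF_p^{\,w_p}.
\]
We call the summands \emph{strands} and draw them as disjoint semicircles. Every triangle of $\tau^\circ$ is full.

\begin{lemma}\label{lem:realize}
\begin{enumerate}
\item $M^\circ$ is the representation of a multi-arc on a marked surface homeomorphic to $\Sigma^\circ$.
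\item There are a triangulation $\tau$ of an unpunctured surface containing $\Sigma^\circ$, and a single arc $i$, with the following properties. The crossings of $i$ with the sides of $\tau^\circ$ span a subrepresentation of $M(\tau,i)$ equal to $M^\circ$, and restriction maps $T(M(\tau,i))$ onto $T(M^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Glue a triangle to each boundary segment, and prolong the strands to the new vertices.

(2) Glue a triangle to each boundary segment $k$. Of its two new sides, let $j$ be the one for which the corner between $j$ and $k$ gives an arrow $j\to k$. Leave the other one on the boundary. Glue a triangulated polygon with many sides along $j$. Prolong the strands that reach $k$, disjointly, through $j$ to different sides of this polygon.

Now number the strands $\alpha_1,\ldots,\alpha_r$. For each $s<r$, glue a rectangle divided into two triangles, respecting orientations, so that it joins the side where $\alpha_s$ ends to the side where $\alpha_{s+1}$ begins. Join the two strands through the rectangle. Finish the two remaining ends at the new vertices of two further triangles.

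Every vertex is still on the boundary, because each rectangle keeps two free sides. The resulting curve $i$ is simple and never leaves a triangle through the side by which it entered. So it is an arc, and it crosses $\tau$ minimally.

No arrow leads from a side of $\tau^\circ$ to a new arc. Hence $M^\circ$ is a subrepresentation. Each rectangle contains an arrow whose corner $i$ passes exactly once. Rescaling the arrow in the $s$-th rectangle multiplies $\alpha_{s+1},\ldots,\alpha_r$ by a common scalar. Thus $T(M(\tau,i))$ rescales the strands independently. It also rescales the arrows of $Q^\circ$ independently, so it maps onto $T(M^\circ)$.
\end{proof}

In the situation of (2), if $\e$ is supported on the sides of $\tau^\circ$, then $\Gr_\e(M(\tau,i))=\Gr_\e(M^\circ)$. A subset of this variety is stable under one of the two tori if and only if it is stable under the other.

\begin{proof}[Proof of Theorem \ref{thm:B}(3)]
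Let $\Sigma^\circ$ be a quadrilateral with one diagonal, and let all $w_p$ and all $e_k$ be $1$. Each of the five spaces $M^\circ_k$ has dimension $2$. Condition \eqref{eq:full} says that, in each triangle $\triangle$, at most one side has $U_k\neq K_k^\triangle$. On the diagonal, the two lines $K_k^\triangle$ are different.

So $X=\Gr_\e(M^\circ)$ consists of a projective line, coming from the diagonal, and four further lines attached in pairs at two different points of it. Its Euler characteristic is $6$. A CW decomposition with $6$ cells would have no cells of odd dimension. Since $X$ is connected and of real dimension $2$, it would then be a wedge of spheres. But $X$ has two points at which it is not a manifold. By Lemma \ref{lem:realize}(2), $X$ is a quiver Grassmannian of a single arc.
\end{proof}

\subsection{Stable lines}

From now on $X=\Gr_\e(M^\circ)$ and $T=T(M^\circ)$.

A coordinate subrepresentation $U$ is given by choosing, for each strand of type $F_p$, a \emph{slot} $j\in\{0,\ldots,\ell_p\}$. The vectors of that strand lying in $U$ are $v_{j+1},\ldots,v_{\ell_p}$. The slots $1,\ldots,\ell_p-1$ correspond to the corners at $p$. We say that the strand \emph{breaks} at the chosen slot, and write $g_c(U)$ for the number of strands that break at the slot $c$.

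\begin{defi}
A \emph{move} at $U$ is a quadruple $(k,\triangle,\alpha,\beta)$ in which
\begin{itemize}
\item $k$ is an arc of $\tau^\circ$ (not a boundary segment), and $\triangle$ is a triangle containing it;
\item $\alpha$ is a strand that breaks at the arrow $c$ of $\triangle$ ending at $k$;
\item $\beta$ is a strand that breaks at the arrow $c'$ of $\triangle$ starting at $k$.
\end{itemize}
\end{defi}

Given a move, let $a\in M^\circ_k$ be the vector of $\alpha$ just after its break, and let $b\in M^\circ_k$ be the vector of $\beta$ just before its break. Thus $a\in U$ and $b\notin U$. For $[x:y]\in\PP^1$, let $U_{[x:y]}$ be obtained from $U$ by replacing $a$ with $xa+yb$.

\begin{lemma}\label{lem:line}
The spaces $U_{[x:y]}$ form a $T$-stable projective line $L\subseteq X$. Its end $U_{[0:1]}$ is a coordinate subrepresentation, and $L$ is also the line of the move $(k,\triangle',\beta,\alpha)$ at $U_{[0:1]}$, where $\triangle'$ is the other triangle containing $k$.
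\end{lemma}

\begin{proof}
No arrow sends a basis vector of $U$ to $a$, because $\alpha$ breaks just before $a$. Every arrow sends $a$ and $b$ to zero or to a basis vector of $U$ at a side different from $k$. So $U_{[x:y]}$ is a subrepresentation.

In $U_{[0:1]}$, the break of $\alpha$ has moved one step forward, to the arrow of $\triangle'$ starting at $k$. The break of $\beta$ has moved one step back, to the arrow of $\triangle'$ ending at $k$.
\end{proof}

Each such line therefore comes from exactly two moves, one at each end. Its other points form a single $T$-orbit $L^\circ$.

Suppose now that $X$ has a $T$-stable cell decomposition. We say that a move at $U$ is \emph{absorbed} if $U$ and $L^\circ$ lie in the same cell.

\begin{lemma}\label{lem:absorb}
At least one of the two moves of each line $L$ is absorbed.
\end{lemma}

\begin{proof}
Use as coordinates on $T$ a scalar $t_\alpha$ for each strand and a scalar $s_c$ for each corner. The character of the $j$-th vector of a strand $\alpha$ around $p$ is $t_\alpha$ times the product of the $s_c$ over the first $j-1$ corners at $p$. Let $\eta$ be the quotient of the characters of $b$ and $a$.

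The character $\eta$ determines $a$ and $b$. Indeed, its $t$-part determines the two strands. If these go around different marked points, then the $s$-part determines the two positions. If they go around the same point, then $a$ and $b$ lie at different ends of $k$ and so have different positions. In that case the $s$-part is the product over the non-empty interval between the positions, or its inverse, and it again determines them.

Since $t_\alpha$ and $t_\beta$ occur in $\eta$ with exponents $\mp1$, no other pair of basis vectors has a quotient of characters proportional to $\eta$. Let $H$ be the identity component of $\ker\eta$. Then $H$ has distinct characters on the basis of every $M^\circ_l$, except that those of $a$ and $b$ coincide. Consequently $L$ is a connected component of $X^H$.

Let $C$ be the cell containing the orbit $L^\circ$. By Theorem \ref{thm:Smith}, $C^H$ is connected, so $C^H\subseteq L$. By the same theorem $C^T$ is non-empty. Hence $C$ contains an end of $L$.
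\end{proof}

\begin{lemma}\label{lem:capacity}
Let $c_1,c_2,c_3$ be the corners of a triangle $\triangle$. The number of absorbed moves at $U$ that involve $\triangle$ is at most
\[
\max_{r\in\mathbb Z/3}\ g_{c_r}(U)\,g_{c_{r+1}}(U).
\]
\end{lemma}

\begin{proof}
We first show that two moves of the form $(k,\triangle,\alpha,\beta)$ and $(k',\triangle,\beta,\beta')$ at $U$ cannot both be absorbed. Here $\beta$ breaks at the arrow $c':k\to k'$. The first move replaces $a$ with a combination of $a$ and $b$. The second replaces $c'(b)$ with a combination of $c'(b)$ and a vector $d$ of $\beta'$.

Use the standard chart around $U$, in which a point is spanned by the vectors
\[
\widetilde u=u+\sum_{v\notin U}z_{u,v}\,v .
\]
Here $u$ runs over the basis vectors of $U$, and $v$ over the other basis vectors at the same side. We have $c'(a)=0$. Also, $d$ is not the image of a basis vector under $c'$, because the next arrow of $\triangle$ does not kill it. The vector $c'(\widetilde a)$ must be a combination of the $\widetilde u$. Comparing the coefficients of $d$ gives the equation
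\begin{equation}\label{eq:quadric}
\sum_vz_{a,v}\,z_{c'(v),d}=0
\end{equation}
on $X$. The sum is over the basis vectors $v\notin U_k$ for which $c'(v)$ is a basis vector of $U$.

The cell $C$ containing $U$ is smooth, so the quadratic form in \eqref{eq:quadric} vanishes on the tangent space $T_UC$. If both moves were absorbed, then $T_UC$ would contain the tangent vectors of both lines, and hence their sum. This sum has $z_{a,b}=z_{c'(b),d}=1$ and all other coordinates zero. It does not satisfy \eqref{eq:quadric}, which proves the claim.

Write $g_r=g_{c_r}(U)$, with the corners in the order of the arrows. Let $x_r$ be the number of strands that break at $c_r$ and occur as the first strand of an absorbed move. By the claim, none of them occurs as the second strand of an absorbed move. So the number of absorbed moves is at most
\[
\sum_{r\in\mathbb Z/3}x_r(g_{r+1}-x_{r+1}).
\]
This expression is affine in each $x_r\in[0,g_r]$, so it is largest when every $x_r$ is $0$ or $g_r$. At such a point, two consecutive terms cannot both be non-zero, and any two of the three terms are consecutive.
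\end{proof}

\subsection{Main result: statement and proof}

\begin{thm}\label{thm:main}
Suppose that $\chi(\Sigma^\circ)<0$. Let $w_p=n(\ell_p+1)$, and let $\e$ be the dimension vector of a coordinate subrepresentation in which exactly $n$ strands break at every slot. If $n$ is large enough, then $\Gr_\e(M^\circ)$ has no $T$-stable cell decomposition.
\end{thm}

\begin{proof}
Let $E$ be the number of arcs of $\tau^\circ$ and $F$ the number of triangles. There are as many marked points as boundary segments, so $E-F=-\chi(\Sigma^\circ)>0$.

Let $\mathcal F$ be the set of coordinate subrepresentations of dimension vector $\e$. The number of its elements with prescribed values $(g_c)$ is either zero or
\[
\prod_p\frac{w_p!}{\prod_{c}g_c!},
\]
where $c$ runs over the slots at $p$. By the choice of $\e$, the second alternative holds when all $g_c$ equal $n$.

Fix $\varepsilon>0$. If $|g_c-n|>\varepsilon n$ for some $c$, then Stirling's formula shows that the displayed number is exponentially small in $n$ compared with its value at $(n,\ldots,n)$. The number of possible vectors $(g_c)$ is polynomial in $n$. So all but an exponentially small proportion of the elements of $\mathcal F$ satisfy $|g_c-n|\le\varepsilon n$ for all $c$. Also $g_c=O(n)$ throughout. It follows that each product $g_cg_{c'}$, and each maximum of such products, has average $n^2(1+o(1))$ over $\mathcal F$.

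There are $2E$ pairs $(k,\triangle)$, and each contributes $g_c(U)g_{c'}(U)$ moves at $U$. By Lemma \ref{lem:line}, the number of lines is therefore
\[
E\,n^2\,|\mathcal F|\,(1+o(1)).
\]
Suppose that a $T$-stable cell decomposition exists. By Lemma \ref{lem:absorb}, the number of absorbed moves is at least the number of lines. By Lemma \ref{lem:capacity}, it is at most
\[
F\,n^2\,|\mathcal F|\,(1+o(1)).
\]
Since $E>F$, this is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}(2) and \ref{thm:B}(2)]
A connected oriented surface with boundary that is neither a disc nor an annulus has negative Euler characteristic. Combine Theorem \ref{thm:main} with parts (1) and (2) of Lemma \ref{lem:realize}, respectively.
\end{proof}

The smallest instance of Theorem \ref{thm:main} is a torus with one boundary component and one marked point, where $E=4$ and $F=3$.

\begin{remark}\label{rem:punctures}
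Glue further triangles along boundary segments so as to create punctures, or to close up the surface as in \cite[Lemma 6.4]{LF}. Each new puncture is incident to a former boundary segment, which the arc does not cross. So the arc has no detours in the sense of \cite{LF}, and its representation is the old one extended by zero. Thus parts (2) and (3) of Theorem \ref{thm:B} also hold among punctured surfaces and among closed surfaces.
\end{remark}

\section{Some problems}\label{sec:problems}

The proof of Theorem \ref{thm:main} uses the stability of the cells in an essential way, and it gives no information on cohomology.

\begin{problem}
Decide whether the quiver Grassmannians of multi-arcs on unpunctured surfaces always have vanishing odd cohomology. Decide whether the varieties of Theorem \ref{thm:main} have cell decompositions that are not $T$-stable.
\end{problem}

Theorem \ref{thm:A}(2) chooses the marked points and the triangulation, and Theorem \ref{thm:B}(2) enlarges the surface.

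\begin{problem}
Fix a triangulated unpunctured surface of negative Euler characteristic. Determine the arcs whose quiver Grassmannians all have $T$-stable cell decompositions.
\end{problem}

With punctures, the Jacobian relations are no longer confined to single triangles, so the proof of Lemma \ref{lem:delta} does not apply.

\begin{problem}
Extend Theorem \ref{thm:C} to tagged arcs, and Theorem \ref{thm:A}(1) to discs with one or two punctures.
\end{problem}

\end{document}
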